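\documentclass[12pt,amsmath,amssymb]{revtex4-1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\e}{{\rm e}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\CA}{{\cal A}}
\newcommand{\CT}{{\cal T}}
\newcommand{\CK}{{\cal K}}

\begin{document}

\title{Davies Critical Point and Greybody Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the level of the tunneling exponent, the Davies critical point separates black holes whose radiation is enhanced by the loss of mass from those whose radiation is suppressed. We solve the same problem for the exact Hawking rate, greybody factor included. For neutral massless test fields of spin $0$, $1/2$ and $1$ on a Reissner-Nordstr\"om black hole of fixed charge, we prove that the reciprocal of the rate in every mode is a strictly convex function of the mass. Each mode thus has exactly one critical mass. It lies strictly above the Davies mass and approaches it exponentially at high frequency. The Davies point is therefore the exact boundary of the region where some mode is enhanced, although neither a single mode nor the total luminosity peaks there. Suppression up to and including the Davies point is also proved for the axisymmetric and counter-rotating scalar and neutrino modes of Kerr-Newman black holes.
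\end{abstract}

\maketitle

\section{Introduction}

The specific heat of a charged or rotating black hole diverges and changes sign at the critical point found by Davies\cite{Davies}. La\cite{La} gave this point a meaning in terms of radiation. He expanded the tunneling rate of Kraus, Parikh and Wilczek\cite{KW}\cite{PW} to second order in the emitted energy, and found that the loss of mass enhances the emission for negative specific heat and suppresses it for positive specific heat. He concluded that the emission peaks at the critical point. The exponent has recently been treated to all orders for general static black holes, and the suppression persists at finite energy\cite{Aguirre}.

These results concern the Boltzmann factor at the horizon. The radiation that reaches infinity also carries a greybody factor\cite{Hawking}, whose variation with the mass is of the same order as the effect in question. Greybody factors are known numerically\cite{Page}\cite{Arbey}, in asymptotic regimes\cite{Page}\cite{Neitzke}, through bounds\cite{Bounds}, and as instanton series\cite{Bonelli}. As far as we know, none of these has determined how often the mass derivative of the rate changes sign, or on which side of the Davies point it does so.

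Here we answer both questions for the RN (Reissner-Nordstr\"om) black hole, at all frequencies and multipoles. Every mode has exactly two phases, one enhanced and one suppressed, and the mass that separates them always lies in the region of negative specific heat. As the frequency varies, this mass sweeps the whole region. La's critical point is recovered as its high frequency limit, and we compute the leading displacement.

The proof has two steps. A Laplace transform of the type introduced by Whiting\cite{Whiting} leads to a real equation, which Hatsuda\cite{Hatsuda} wrote down for the Kerr black hole to study quasinormal modes. We use this equation on the half-line opposite to his, and express the rate through the amplitude of its regular solution. The second and main step shows that the square of this amplitude, suitably normalized, is a completely monotone function of the distance between the two horizons.

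Section 2 recalls the Davies point and defines the two phases for the exact rate. Section 3 treats the RN black hole and section 4 the KN (Kerr-Newman) black hole. Section 5 discusses what remains open. The derivations are given in three appendices.

\section{Davies Critical Point}

For a black hole of mass $M$, charge $Q$ and angular momentum $J=aM\geq0$, let
\beq
b=\sqrt{M^2-Q^2-a^2}>0,\quad r_\pm=M\pm b,\quad
\beta={2\pi(r_+^2+a^2)\over b},\quad \beta\Omega={2\pi a\over b}.
\eeq
Here $\beta$ is the inverse Hawking temperature and $\Omega$ is the angular velocity. Derivatives with respect to $M$ are always taken at fixed $Q$ and $J$. The specific heat has the sign of $-\beta'\equiv-\pa_M\beta$. It is positive below the Davies mass $M_c$ and negative above it\cite{Davies}. In the RN case
\beq
\label{e:beta}
\beta=2\pi\left(2M+2b+{Q^2\over b}\right),\qquad
\beta''={6\pi Q^4\over b^5},\qquad M_c={2|Q|\over\sqrt3}.
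\eeq

The tunneling rate for energy $\omega$ is $\e^{\Delta S}$, where
\beq
\Delta S=-\int_0^\omega\beta(M-\omega')\,d\omega'
=-\beta\omega+{\textstyle{1\over2}}\beta'\omega^2+O(\omega^3).
\eeq
The quadratic term, on which \cite{La} is based, equals $-{1\over2}\omega\,\pa_M\ln\e^{-\beta\omega}$. Its sign thus tells whether the Boltzmann factor grows or falls as the black hole loses mass.

We ask the same question about the full rate. A neutral massless field of spin $s$ is emitted in the mode $(\omega,\ell,m)$ at the rate $N\,d\omega/2\pi$, where\cite{Hawking}\cite{Page}
\beq
\label{e:N}
N={\CT\over\e^{\beta(\omega-m\Omega)}-\epsilon},\qquad \epsilon=(-1)^{2s},
\eeq
and $\CT$ is the greybody factor. We call the mode {\it enhanced} if $\pa_MN<0$ and {\it suppressed} if $\pa_MN>0$. If $N$ is replaced by $\e^{-\beta\omega}$, these are the two phases of \cite{La}. For a typical quantum, $\omega\sim1/M$, both $\omega\beta'$ and $\pa_M\ln\CT$ are of order $1/M$, so this replacement is not a controlled approximation.

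\section{Davies Critical Point from Exact Emission in Reissner-Nordstr\"om Black Hole}

Let $J=0$ and $Q\neq0$. We consider a minimally coupled scalar, a massless neutrino and a test Maxwell field, so that $s=0,{1\over2},1$. The last describes, for instance, photons when $Q$ belongs to another $U(1)$. Put $\lambda=\ell(\ell+1)$ with $\ell\geq s$, and $k=2b\omega$. On $y>0$ consider
\beq
\label{e:dualrn}
\big(y(1+y)w'\big)'+\left[{4\omega^2y^2(b^2y-Q^2)\over1+y}-\lambda-{s^2\over y}\right]w=0 .
\eeq
Let $\varphi$ be the solution that behaves as $y^s$ at the origin. At large $y$ it oscillates with wave number $k$ and amplitude $\CA/y$, which defines $\CA$. As shown in Appendix \ref{ap:a}, the rate is given exactly by
\beq
\label{e:exact}
{1\over N}=\e^{\beta\omega}-\epsilon+D,\qquad D=\pi kB_s\CA^2,
\eeq
where $B_0=1$, $B_{1/2}=\lambda+{1\over4}$ and $B_1=\lambda^2/4$. This has the form that Neitzke\cite{Neitzke} found asymptotically at large imaginary frequency.

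As a check, take $\ell=s$ and small $\omega$. Then $\varphi=y^s$ for $ky\ll1$, and matching to a Bessel function gives $D\simeq\pi/k$, $8/k^2$ and $9\pi/k^3$ for the three spins. For $Q=0$ these are Page's values\cite{Page}, $\CT\simeq16M^2\omega^2$, $M^2\omega^2$ and ${64\over9}M^4\omega^4$.

The whole effect of the greybody factor is now contained in $D$. Recall that a function is completely monotone if its $n$th derivative has the sign $(-1)^n$ for every $n\geq0$. Such a function is the Laplace transform of a positive measure, so its logarithm is convex\cite{SSV}. In Appendix \ref{ap:b} we prove that, at fixed $\omega$, $Q$ and $\ell$,
\beq
\label{e:cm}
D\ \mbox{is completely monotone in}\ b,\qquad \pa_bD<0 .
\eeq
The same holds for the difference $D_{\ell+1}-D_\ell$. The phase structure follows from this.

Since $b=\sqrt{M^2-Q^2}$ is increasing and concave in $M$, eq.(\ref{e:cm}) shows that $\ln D$, and hence $D$, is convex and strictly decreasing in $M$. By eq.(\ref{e:beta}), $\e^{\beta\omega}$ has a positive second derivative. Therefore
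\beq
\label{e:convex}
{\pa^2\over\pa M^2}{1\over N}>0\qquad\mbox{for all}\ M>|Q|,\ \omega>0,\ \ell\geq s .
\eeq
Moreover $\beta\to\infty$ at both ends of the range of $M$. So $N$ has exactly one stationary point $M_*(\omega,\ell)$, and it is a maximum. At that point
\beq
\label{e:crit}
\omega\beta'\e^{\beta\omega}=-\pa_MD>0,
\eeq
which forces $\beta'>0$. We have obtained our main result: {\it every mode is enhanced for $M>M_*$ and suppressed for $M<M_*$, and $M_*>M_c$.} In particular, at the Davies point itself $\pa_M\ln N=-N\pa_MD$ is strictly positive in every mode.

The right side of eq.(\ref{e:crit}) increases with $\ell$, so $M_*$ increases strictly with $\ell$. By eq.(\ref{e:convex}) it is also continuous in $\omega$, and we can find its limits.

For low frequency, note that $1/N$ depends only on $M\omega$ and $|Q|\omega$, and is continuous at $Q=0$. There it is still strictly convex in $M\omega$. It diverges as $M\omega\to\infty$, and also as $M\omega\to0$ because $N$ vanishes in that limit\cite{Page}. It thus has a unique minimum, at $M\omega=\mu$ say. By convexity $\omega M_*\to\mu$, so $M_*\to\infty$ as $\omega\to0$.

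For high frequency at fixed $\ell$, Appendix \ref{ap:c} gives
\beq
\label{e:high}
{M_*-M_c\over M_c}={2\over27}\,d_s\,\e^{-8\pi M_c\omega}\big(1+o(1)\big),\qquad
d_s=3B_s\,\Gamma\!\left(1+{2s\over3}\right)^{2}\left({3\over2|Q|\omega}\right)^{4s/3}.
\eeq
For the scalar the coefficient of the exponential is $2/9$.

Hence, in each multipole, $M_*$ takes every value in $(M_c,\infty)$ and no other. {\it A RN black hole has an enhanced mode if and only if $M>M_c$}, that is, $|Q|/M<\sqrt3/2$. When it has one, its sufficiently hard quanta in a given multipole are enhanced and its sufficiently soft ones are suppressed.

Finally, consider the luminosity ${\cal L}=\sum_{\ell,m}\int\omega N\,d\omega/2\pi$. It increases strictly on $|Q|<M\leq M_c$, because every term does. To see that it goes on increasing, let $M>M_c$ and let the subscript $c$ denote values at $M_c$. Using $D<D_c$ and $N\leq1/(\e^{\beta\omega}-\epsilon)$, we find
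\beq
N_c-N\leq N_cN\big(\e^{\beta\omega}-\e^{\beta_c\omega}\big)
\leq(\beta-\beta_c)\left(\omega+{1\over\beta_c}\right)N_c .
\eeq
Here $\beta-\beta_c=O((M-M_c)^2)$. The right side, multiplied by $\omega$, has a finite sum over modes, since the absorption cross section is bounded. Fatou's lemma then gives
\beq
\liminf_{M\downarrow M_c}{{\cal L}-{\cal L}_c\over M-M_c}
\geq\sum_{\ell,m}\int_0^\infty{d\omega\over2\pi}\,\omega\,\pa_MN\big|_{M_c}>0 .
\eeq
So every maximum of the luminosity lies strictly above $M_c$. The same argument applies to the number flux.

\section{Davies Critical Point from Exact Emission in Kerr-Newman Black Hole}

Now let $J>0$, with any $Q$. We take $s=0$ or ${1\over2}$, and the axisymmetric or counter-rotating modes, $m\leq0$. Eq.(\ref{e:dualrn}) is replaced by
\beq
\label{e:dual}
\big(y(1+y)w'\big)'+\left[{4M^2\omega^2y^3\over1+y}-\kappa_1y^2-\kappa_2y-\lambda-{s^2\over y}\right]w=0,
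\eeq
where
\beq
\kappa_1=4\omega^2(Q^2+a^2),\qquad\kappa_2=4a\omega(a\omega-m),\qquad
k^2=4M^2\omega^2-\kappa_1=4b^2\omega^2 .
\eeq
For $Q=0$ this is Hatsuda's equation\cite{Hatsuda} with his variable $z=-y$. The constant $\lambda$ is the eigenvalue of
\beq
-{1\over\sin\theta}\pa_\theta\sin\theta\,\pa_\theta+{(m+s\cos\theta)^2\over\sin^2\theta}+s^2
+a^2\omega^2\sin^2\theta+2a\omega(s\cos\theta-m)
\eeq
that reduces to $\ell(\ell+1)$ at $a=0$. With the same definitions of $\CA$ and $B_s$, Appendix \ref{ap:a} gives
\beq
\label{e:exactkn}
{1\over N}=\e^{\beta(\omega-m\Omega)}-\epsilon+D,\qquad D=\pi kB_s\CA^2 .
\eeq

Regard $k\CA^2$ as a function of $k>0$ and $\kappa_1,\kappa_2,\lambda\geq0$. Appendix \ref{ap:b} shows that its $k$ derivative is negative and that it is nondecreasing in the other three variables. We therefore follow these four as $M$ grows at fixed $J$, so that $a$ falls. Clearly $k$ has a positive derivative, while $\kappa_1$ and $\kappa_2$ are positive and decrease. For $\lambda$, the Hellmann-Feynman formula gives
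\beq
{d\lambda\over d(a\omega)}=2\big\langle a\omega\sin^2\theta+s\cos\theta-m\big\rangle\geq0,
\eeq
because $m\leq0$ implies $m\leq-s$ for these two spins. So $\lambda\geq\ell(\ell+1)$, and neither $\lambda$ nor $B_s$ increases with $M$. It follows that $\pa_MD<0$ for every subextremal black hole.

The exponent in eq.(\ref{e:exactkn}) is $\beta\omega+2\pi|m|a/b$, and its derivative is not positive when $\beta'\leq0$. Hence
\beq
\pa_MN>0\qquad\mbox{for}\ M\leq M_c,\ m\leq0,\ \omega>0 .
\eeq
{\it All these modes are suppressed throughout the phase of positive specific heat and at the Davies point itself.} This includes the Kerr black hole.

The range of masses cannot be enlarged. At fixed $\ell$ and $m$, $\CT\to1$ as $\omega\to\infty$. So for $M_c<M_1<M_2$ we have $N(M_1)>N(M_2)$ at sufficiently high frequency.

\section{Discussion}

The two phases found in \cite{La} survive the inclusion of the greybody factor, and in the RN case each mode still has just one transition. The transition is displaced from the Davies point, however, and always in the same direction. An evaporating black hole of fixed charge passes the peak of every mode, and the peak of its luminosity, while its temperature is still rising. The Davies point is the point by which all the modes have turned over.

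Our statements concern the Hawking rate of test fields as the background moves through the stationary family. They do not give the complete self-gravitational correction to a single emission. Nor do they apply so close to extremality that the semiclassical description fails\cite{Brown}.

Several cases are left open. We have not shown that the total luminosity has only one maximum, or that the critical mass of a KN mode is unique. For co-rotating modes the term $-2\pi ma/b$ in the exponent increases with $M$, and our argument gives no sign. Charged quanta and the coupled electromagnetic and gravitational perturbations are not covered.

\appendix

\section{Derivation of Eqs.(\ref{e:exact}) and (\ref{e:exactkn})}\label{ap:a}

Let $\Delta=(r-r_+)(r-r_-)$ and $K=\omega(r^2+a^2)-am$. Put $\eta=K(r_+)/b=\beta(\omega-m\Omega)/2\pi$, which is positive for our modes. The radial equation of spin weight $h=\pm s$ is\cite{Teukolsky}
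\beq
\label{e:teuk}
\Delta^{-h}\big(\Delta^{h+1}R'\big)'+\left[{K^2-ihK\Delta'\over\Delta}+2ihK'-\lambda+h(h+1)\right]R=0 .
\eeq
We let $h$ vary continuously at fixed $\lambda$. Define $\Phi(r)$ by $\Phi'=K/\Delta$, with $2\Phi-\eta\ln(r-r_+)\to0$ at the horizon. For $R=\Delta^{-h}\e^{-i\Phi}u$,
\beq
\label{e:u}
\Delta u''+\big[(1-h)\Delta'-2iK\big]u'+\big[(2h-1)iK'-\lambda+h(h-1)\big]u=0 .
\eeq
We look for a solution of the form
\beq
\label{e:lap}
u(r)=\int_0^{-i\infty}\e^{-2i\omega ry}\,v(y)\,dy .
\eeq
Under the integral $\pa_r\to-2i\omega y$ and $r\to\pa_y/2i\omega$, so that
\begin{align}
y(1+y)v''&+\big[2h+1+(2h+2)y-4iM\omega y^2\big]v'\nonumber\\
&+\big[h(h+1)-\lambda-4i(h+1)M\omega y-\kappa_2y-\kappa_1y^2\big]v=0 .
\end{align}
The substitution $v=y^{-h}\e^{2iM\omega y}(1+y)^{-2iM\omega}w$ turns this into eq.(\ref{e:dual}) with $s^2=h^2$.

Choose $w=\varphi_h=y^{-h}\sum_jc_jy^j$ with $c_0=1/\Gamma(1-2h)$. This solution is entire in $h$. At large $y$ it is a combination of two solutions
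\beq
w_\pm\simeq y^{-1\mp i\gamma}\e^{\pm iky},\qquad\gamma=\eta-2M\omega .
\eeq
Let $\alpha_h$ be the coefficient of $w_+$. Along the contour, $v$ then behaves as $\alpha_hy^{-h-1-i\eta}\e^{2i\omega r_+y}$, up to smaller terms. For $h<0$ and $r>r_+$ the integral (\ref{e:lap}) converges and the boundary terms vanish. Its two ends give
\beq
u\simeq(2i\omega r)^{2h-1}\quad(r\to\infty),\qquad
u\simeq\alpha_h\Gamma(-h-i\eta)\big[2i\omega(r-r_+)\big]^{h+i\eta}\quad(r\to r_+).
\eeq
Thus the purely incoming solution $R^{\rm in}_h\simeq\e^{-i\Phi}/r$ decomposes at the horizon as $P_h\,\e^{i\Phi}+\tilde P_h\,\Delta^{-h}\e^{-i\Phi}$, with
\beq
\label{e:P}
P_h=\alpha_h\,\Gamma(-h-i\eta)\,(2i\omega)^{1-h+i\eta}(2b)^{-h}.
\eeq
Both sides are analytic in $h$ near the real axis because $\eta\neq0$. So eq.(\ref{e:P}) holds for all real $h$.

The purely outgoing solution is $R_h^{\rm out}=\Delta^{-h}(R^{\rm in}_{-h})^*$. Evaluating its Wronskian with $R_h^{\rm in}$ at infinity and at the horizon, we get
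\beq
\label{e:wr}
\tilde P_h\tilde P_{-h}^*-P_hP_{-h}^*={i\omega\over b(h+i\eta)} .
\eeq
The solution that is ingoing at the horizon is $\tilde P_{-h}^*R_h^{\rm in}-P_hR_h^{\rm out}$. Its ratio of outgoing to incoming amplitude at infinity is $\rho_h=-P_h/\tilde P_{-h}^*$. The reflection probability is $1-\CT=|\rho_s\rho_{-s}|$, the Teukolsky-Starobinsky constant cancelling in this product\cite{TP}. By eq.(\ref{e:wr}), $1-\CT=|X/(1+X)|$, where
\beq
X={b(s+i\eta)\over i\omega}P_sP_{-s}^*={4\pi k\,\alpha_s\alpha_{-s}^*\over\e^{2\pi\eta}-\epsilon}.
\eeq
In the last step we used $z\Gamma(z)\Gamma(-z)=-\pi/\sin\pi z$ with $z=s+i\eta$.

It remains to relate $\varphi_{\pm s}$ to $\varphi$. By definition $\varphi_{-s}=\varphi/(2s)!$. For $j=0,1$, with $c_{-1}=0$, the recursion is
\beq
(j+1)(j+1-2h)c_{j+1}=\big[\lambda-(j-h)(j-h+1)\big]c_j+\kappa_2c_{j-1}.
\eeq
Letting $h\to{1\over2}$ and $h\to1$ gives $\varphi_{1/2}=(\lambda+{1\over4})\varphi$ and $\varphi_1={1\over2}(\lambda^2-\kappa_2)\varphi$. We need the second only for $a=0$, where $\kappa_2=0$. Since $\varphi$ is real, its coefficient of $w_+$ has modulus $\CA/2$. Hence $4\alpha_s\alpha_{-s}^*=B_s\CA^2$ and $X=D/(\e^{2\pi\eta}-\epsilon)>0$. Inserting $\CT=1/(1+X)$ into eq.(\ref{e:N}) gives eqs.(\ref{e:exact}) and (\ref{e:exactkn}).

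\section{Derivation of Eq.(\ref{e:cm})}\label{ap:b}

We treat eq.(\ref{e:dual}) with $k>0$ and $\kappa_1,\kappa_2,\lambda\geq0$ as independent parameters. Set
\beq
\zeta=y-\ln(1+y),\qquad\sigma=1/y,\qquad\chi=yw,\qquad\nu=s/2 .
\eeq
Using $d\sigma/d\zeta=-\sigma^2(1+\sigma)$, we obtain
\begin{align}
\label{e:sch}
&{d^2\chi\over d\zeta^2}+\left[k^2-{\nu^2-{1\over4}\over\zeta^2}-V\right]\chi=0,\\
&V=\kappa_1\sigma+\kappa_2\sigma(1+\sigma)+\lambda\sigma^2(1+\sigma)
+(1-s^2)\left[{1\over4\zeta^2}-\sigma^3(1+\sigma)\right].
\end{align}
Let $\chi_0\simeq\zeta^{1/2+\nu}$ be the regular solution, let $\CA_0$ be its amplitude at infinity, and put $F=k\CA_0^2$. Since $\zeta\simeq y^2/2$ at the origin,
\beq
\label{e:DF}
k\CA^2=2^{1+s}F,\qquad D=2^{1+s}\pi B_sF .
\eeq

For repulsive, completely monotone potentials, Hartman\cite{Hartman} proved that the squared modulus of the outgoing solution is completely monotone in the radial variable. We need the dependence on $k$ instead, and for $s<1$ our total potential is attractive at the origin. We shall use a Fourier transform in $\zeta^2$. It leads to an equation of the kind obeyed by the density of a perpetuity\cite{GP}, which suggests the positivity proved below.

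\medskip\noindent{\it The potential.}
The map $y\mapsto\zeta$ sends the positive axis to itself. It sends the curve
\beq
1+y={\vartheta\,\e^{i\vartheta}\over\sin\vartheta},\qquad0<\vartheta<\pi,
\eeq
monotonically onto the negative axis. By the argument principle it maps the region between them conformally onto the upper half-plane. Thus $\sigma(\zeta)$ is analytic off the negative axis.

On the curve, $\im y>0$, ${\rm Re}\,y\leq0$ and $|1+y|\geq1$. Equivalently, $\im\sigma<0$ and $-{1\over2}\leq{\rm Re}\,\sigma\leq0$. Therefore the three functions
\beq
f_1=\sigma,\qquad f_2={1\over2\zeta}-\sigma^2,\qquad f_1-f_2
\eeq
have nonpositive imaginary parts on the upper side of the cut. They vanish at infinity and are $O(\zeta^{-1/2})$ at the origin. By Cauchy's formula each has the form $\int_0^\infty dm(\tau)/(\zeta+\tau)$ with a positive measure $dm$. Hence
\beq
f_i(\zeta)=\int_0^\infty\e^{-t\zeta}g_i(t)\,dt,
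\eeq
where $g_1$, $g_2$ and $g_1-g_2$ are completely monotone. Both $g_1$ and $g_2$ have strictly negative derivatives. As $g_1$ decreases and $\sigma\leq\min(1/\zeta,1/\sqrt{2\zeta})$, taking $\zeta=1/t$ shows that $g_2\leq g_1\leq C\min(1,t^{-1/2})$.

The last two terms of $V$ are $-\lambda f_1'$ and $-{1\over2}(1-s^2)f_2'$. So $V=\int_0^\infty\e^{-t\zeta}\,t\,g(t)\,dt$, where
\beq
\label{e:g}
g(t)={\kappa_1g_1+\kappa_2({1\over2}+g_1-g_2)\over t}+\lambda g_1+{1-s^2\over2}\,g_2 .
\eeq
Every term is completely monotone, and $g'<0$ for all our modes.

Now rescale $\zeta\to\zeta/k$, which sets the wave number to $1$, and put $x=\zeta^2$. The identity
\beq
\e^{-t\sqrt x}={t\over2\sqrt\pi}\int_0^\infty p^{-3/2}\e^{-t^2/4p}\,\e^{-px}\,dp
\eeq
shows that the rescaled potential is $V=\int_0^\infty\e^{-px}\Pi(p)\,dp$, with
\beq
\label{e:Pi}
\Pi(p)={1\over2\sqrt\pi}\int_0^\infty g(k\sqrt p\,\xi)\,\xi^2\e^{-\xi^2/4}\,d\xi,\qquad
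0<\Pi(p)\leq C(p^{-1/2}+p^{-1/4}).
\eeq
For each $p$, $\Pi(p)$ is completely monotone in $k$ and nondecreasing in $\kappa_1,\kappa_2,\lambda$. The rescaled problem has $\hat F=k^{2\nu}F$ in place of $F$.

\medskip\noindent{\it An integral equation.}
Keep $V$ fixed and let $\nu$ be a free parameter with $0<\nu\leq{1\over2}$. Write the outgoing solution as $\chi=\zeta^{1/2-\nu}W(x)$. It is not a multiple of the real solution $\chi_0$, so we can normalize it by $W(0)=1$. Then
\beq
\label{e:W}
4(xW')'-4\nu W'+(1-V)W=0 .
\eeq
In the variable $y$ the origin is a regular singular point, which gives $W=1+O(x^\delta)$ and $W'=O(x^{\delta-1})$ for some $\delta>0$.

On the positive axis $\im\chi=Z\chi_0$ for a constant $Z\neq0$. The Wronskian of ${\rm Re}\,\chi$ and $\im\chi$ equals $2\nu Z$ at the origin and $Z^2\hat F$ at infinity. Hence
\beq
\label{e:Z}
\im W\simeq Zx^\nu\quad(x\to0),\qquad Z={2\nu\over\hat F}.
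\eeq

The function $W$ is analytic and polynomially bounded for $0\leq\arg x\leq\pi/2$. On the positive imaginary axis it decays like $\e^{-\sqrt{|x|/2}}$, up to a power. Extend it to the negative imaginary axis by complex conjugation, and take the Fourier transform
\beq
\Psi(p)={1\over2\pi}\int_{-\infty}^\infty\e^{ipt}W(it)\,dt={1\over\pi}\,\im\int_0^{i\infty}\e^{px}W(x)\,dx .
\eeq
This is real, bounded and continuous. For $p<0$ the contour can be turned onto the positive axis, and eq.(\ref{e:Z}) gives
\beq
\psi(p)\equiv{\pi\Psi(p)\over Z\,\Gamma(1+\nu)}\simeq|p|^{-1-\nu}\qquad(p\to-\infty).
\eeq

Both $W$ and $xW'$ are continuous at $x=0$, and $VW$ is integrable there. So eq.(\ref{e:W}) holds on the whole imaginary axis in the sense of distributions. Its transform is
\beq
\label{e:psi}
4p^2\psi'+\big[4(1+\nu)p+1\big]\psi=(\Pi*\psi)(p)\equiv\int_0^\infty\Pi(p')\,\psi(p-p')\,dp' .
\eeq
The convolution converges absolutely. It is justified by replacing $V(x)$ with $V(x+\varepsilon)$ and letting $\varepsilon\downarrow0$, using $|V|\leq C(|x|^{-1/2}+|x|^{-3/4})$.

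The left side of eq.(\ref{e:psi}) annihilates $\psi_0=|p|^{-1-\nu}\e^{1/(4p)}$. For $p<0$ the integration constant is fixed by the behavior at $-\infty$. For $p>0$ it vanishes, because $\psi$ is bounded while $\psi_0$ diverges as $p\downarrow0$. Let $\psi_-$ equal $\psi_0$ for $p<0$ and zero for $p>0$. Then
\beq
\label{e:volt}
\psi=\psi_-+\CK\psi,\qquad
(\CK f)(p)=\psi_0(p)\int_{p_0}^p{(\Pi*f)(p')\over4p'^2\psi_0(p')}\,dp',
\eeq
where $p_0=-\infty$ for $p<0$ and $p_0=0$ for $p>0$. The operator $\CK$ preserves positivity, and $(\CK f)(p)$ involves $f$ only to the left of $p$.

\medskip\noindent{\it Solution by iteration.}
On $(-\infty,-L]$ use the norm $\sup|p|^{1+\nu}|f|$. By eq.(\ref{e:Pi}), $\CK$ has norm $O(L^{-1/4})$ there, which is below ${1\over2}$ for large $L$.

On any interval $[-L,L']$ use the norm $\sup\e^{-\Lambda p}|f|$. The outer integral in eq.(\ref{e:volt}) is a bounded operator there, uniformly in $\Lambda\geq0$, because $dp/4p^2\psi_0=|p|^{1+\nu}d(\e^{-1/(4p)})$. Convolution with $\Pi$ has a norm that tends to zero as $\Lambda\to\infty$, because $\Pi$ is locally integrable.

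Let $n_j$ and $n_j'$ be the two norms of $\CK^j\psi$. For large $\Lambda$ we then have $n_{j+1}\leq n_j/2$ and $n'_{j+1}\leq n'_j/2+Cn_j$. Both tend to zero, so
\beq
\psi=\sum_{j\geq0}\CK^j\psi_-\geq0 .
\eeq
Since $\Psi\geq0$ and $W$ is continuous at the origin, $\Psi$ is integrable and $\int\Psi\,dp=W(0)=1$. With eq.(\ref{e:Z}) and monotone convergence, this gives
\beq
\label{e:series}
F=k^{-2\nu}\,{2\nu\,\Gamma(1+\nu)\over\pi}\sum_{j\geq0}\int_{-\infty}^\infty(\CK^j\psi_-)(p)\,dp .
\eeq
The term $j=0$ is $(2/\pi)\Gamma(1+\nu)^2(2/k)^{2\nu}$, the correct value for a Bessel function.

\medskip\noindent{\it Dependence on the parameters.}
The $j$th integral in eq.(\ref{e:series}) is an integral of $\Pi(p_1)\cdots\Pi(p_j)$ against a positive measure that depends only on $\nu$. Complete monotonicity is preserved by products, positive integrals, convergent sums and pointwise limits\cite{SSV}. Hence $F$ is completely monotone in $k$ and nondecreasing in $\kappa_1,\kappa_2,\lambda$. By eq.(\ref{e:g}), the increment of $F$ under an increase of $\lambda$ is also completely monotone in $k$.

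These properties extend to $\nu=0$. Indeed, $F$ is given by the Wronskian of the regular and outgoing solutions, and both are continuous in $\nu\geq0$.

To obtain strict inequalities, including at $\nu=0$, use $\int_{p'}^\infty\psi_0\,dp\geq p'^{-\nu}/\nu$ in the term $j=1$. This splits off from eq.(\ref{e:series}) the piece
\beq
F_1=k^{-2\nu}\,{\Gamma(1+\nu)\over2\pi}\int_0^\infty(\Pi*\psi_-)(p)\,\e^{-1/(4p)}\,{dp\over p},
\eeq
and leaves a remainder with the same positive structure. The piece $F_1$ has a finite limit at $\nu=0$ and is linear in $g$ with a strictly positive weight. Since $g'<0$, we have $\pa_kF\leq\pa_kF_1<0$. Since $g_1'<0$, the same is true of the increment under an increase of $\lambda$.

For the RN black hole $k=2\omega b$, while $\kappa_1=4\omega^2Q^2$, $\kappa_2=0$ and $\lambda$ do not depend on $b$. Also $B_s$ is positive and nondecreasing in $\lambda$. Eq.(\ref{e:DF}) now gives eq.(\ref{e:cm}) and the statement about $D_{\ell+1}-D_\ell$.

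\section{Derivation of Eq.(\ref{e:high})}\label{ap:c}

Let $\omega\to\infty$ in eq.(\ref{e:dualrn}), with $M$ in a compact subset of $(|Q|,\infty)$. There is a barrier on $0<y<Q^2/b^2$, ending at a simple turning point. On the scale $y\sim\omega^{-2/3}$ the equation reduces to $(yw')'=(s^2/y+4Q^2\omega^2y^2)w$, so that
\beq
\varphi\simeq C_0\,I_{2s/3}\!\left({\textstyle{4\over3}}|Q|\omega\,y^{3/2}\right),\qquad
C_0=\Gamma\!\left(1+{2s\over3}\right)\left({3\over2|Q|\omega}\right)^{2s/3}.
\eeq
Beyond this scale the Liouville-Green approximation and its Airy form apply, with relative errors that tend to zero uniformly\cite{Olver}. Matching to the Bessel function gives, inside the barrier,
\beq
\varphi\simeq C_0\sqrt{3\over4\pi}\;{\e^{I(y)}\over[4\omega^2y^3(Q^2-b^2y)]^{1/4}},\qquad
I(y)=2\omega\int_0^y{\sqrt{y'(Q^2-b^2y')}\over1+y'}\,dy' .
\eeq
The amplitude doubles across the turning point, where $2I=2\pi\omega r_-^2/b=(\beta-8\pi M)\omega$. Thus $k\CA^2\simeq3C_0^2\e^{2I}/\pi$, that is,
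\beq
D=d_s\,\e^{(\beta-8\pi M)\omega}\big(1+o(1)\big).
\eeq
For $s=0$ this agrees with the term in Neitzke's formula\cite{Neitzke} that grows with $\omega$.

The functions $\omega^{-1}\ln D$ are convex in $M$ and converge to the smooth function $\beta-8\pi M$. Their derivatives therefore converge as well, locally uniformly. It follows that
\beq
{\e^{-\beta\omega}\over\omega}\,\pa_M{1\over N}=\beta'+\big(\beta'-8\pi+o(1)\big)\,d_s\,\e^{-8\pi M\omega}.
\eeq
The zero $M_*$ of this expression tends to $M_c$ exponentially fast, so $M_*$ may be replaced by $M_c$ in the exponential. Using $\beta'(M_*)\simeq\beta''(M_c)(M_*-M_c)$ and $\beta''(M_c)=108\pi/M_c$, we obtain eq.(\ref{e:high}).

\begin{thebibliography}{99}

\bibitem{Davies} P.~C.~W.~Davies, Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 353}, 499 (1977).

\bibitem{La} H.~La, ``Davies Critical Point and Tunneling,'' arXiv:1010.3626.

\bibitem{KW} P.~Kraus and F.~Wilczek, Nucl.\ Phys.\ B {\bf 433}, 403 (1995).

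\bibitem{PW} M.~K.~Parikh and F.~Wilczek, Phys.\ Rev.\ Lett.\ {\bf 85}, 5042 (2000).

\bibitem{Aguirre} M.~A.~Aguirre Cort\'es, M.~Bravo-Gaete, J.~A.~M\'endez-Zavaleta and E.~Rojas Marcial, arXiv:2611.23376.

\bibitem{Hawking} S.~W.~Hawking, Commun.\ Math.\ Phys.\ {\bf 43}, 199 (1975).

\bibitem{Page} D.~N.~Page, Phys.\ Rev.\ D {\bf 13}, 198 (1976).

\bibitem{Arbey} A.~Arbey, J.~Auffinger, M.~Geiller, E.~R.~Livine and F.~Sartini, arXiv:2107.03293.

\bibitem{Neitzke} A.~Neitzke, arXiv:hep-th/0304080.

\bibitem{Bounds} T.~Ngampitipan and P.~Boonserm, arXiv:1301.7527.

\bibitem{Bonelli} G.~Bonelli, C.~Iossa, D.~Panea Lichtig and A.~Tanzini, Phys.\ Rev.\ D {\bf 105}, 044047 (2022).

\bibitem{Whiting} B.~F.~Whiting, J.\ Math.\ Phys.\ {\bf 30}, 1301 (1989).

\bibitem{Hatsuda} Y.~Hatsuda, arXiv:2007.07906.

\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek, {\it Bernstein Functions}, 2nd ed.\ (De Gruyter, 2012), Chs.~1 and 2.

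\bibitem{Brown} A.~R.~Brown, L.~V.~Iliesiu, G.~Penington and M.~Usatyuk, arXiv:2411.03447.

\bibitem{Teukolsky} S.~A.~Teukolsky, Astrophys.\ J.\ {\bf 185}, 635 (1973); D.~N.~Page, Phys.\ Rev.\ D {\bf 14}, 1509 (1976).

\bibitem{TP} A.~A.~Starobinsky and S.~M.~Churilov, Zh.\ Eksp.\ Teor.\ Fiz.\ {\bf 65}, 3 (1973); S.~A.~Teukolsky and W.~H.~Press, Astrophys.\ J.\ {\bf 193}, 443 (1974).

\bibitem{Hartman} P.~Hartman, Amer.\ J.\ Math.\ {\bf 83}, 154 (1961).

\bibitem{GP} H.~K.~Gjessing and J.~Paulsen, Stoch.\ Proc.\ Appl.\ {\bf 71}, 123 (1997).

\bibitem{Olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974), Chs.~6 and 11.

\end{thebibliography}
\end{document}
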